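\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{modelex}[thm]{Model example}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\HD}{HD}

\title[Witnessed $(p,q)$-theorems]{Dimension-free exponents in witnessed $(p,q)$-theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether the loss caused by weak $\eps$-nets in the Alon--Kleitman
method can be avoided. We show that it can when the intersections in the
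hypothesis have semialgebraic witnesses. Suppose that every member of a finite
family of convex sets in $\R^d$ has a label, and that among any $p$ members one
contains a point computed from the labels of $k$ others by a fixed
semialgebraic rule. Then $p^{2k+o(1)}$ points pierce the family. The convex sets
themselves are arbitrary, and the exponent does not depend on $d$. It is
optimal up to a factor of two, whereas the exponent given by the
Alon--Kleitman method necessarily tends to infinity with $d$.

In particular, if a digraph with independence number $\alpha$ has its vertices
in $\R^d$, then $\alpha^{2+o(1)}$ points pierce the convex hulls of all its
closed in-neighborhoods. The proof combines a hierarchy of semialgebraic
partitions with a random leaf hidden in a tree of decoys. We do not determine
the Hadwiger--Debrunner numbers of unrestricted families.
\end{abstract}

\maketitle

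\section{Introduction}

Helly's theorem and its relatives deduce that a family of convex sets can be
pierced by few points from information about its small subfamilies. A central
result of this kind is the $(p,q)$-theorem, conjectured by Hadwiger and
Debrunner \cite{HD} and proved by Alon and Kleitman \cite{AK}. Let
$p\ge q\ge d+1$. If among any $p$ members of a finite family of non-empty convex
sets in $\R^d$ some $q$ have a common point, then the family can be pierced by
a number of points that depends only on $p$, $q$, and $d$. The least such
number is denoted by $\HD_d(p,q)$.

The proof of Alon and Kleitman follows the scheme
\[
 \text{local intersections}
 \ \Rightarrow\
 \text{fractional piercing}
 \ \Rightarrow\
 \text{piercing}.
\]
The first step produces a probability measure that gives mass at least $\eps$
to every member. For $q=d+1$ one may take $\eps$ of order $p^{-d}$, as shown by
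Keller, Smorodinsky, and Tardos \cite{KST}. The second step takes a \emph{weak
$\eps$-net}, that is, a finite set meeting all convex sets of mass at least
$\eps$ \cite{ABFK}. If such nets of size $O(\eps^{-\rho_d})$ always exist, the
resulting bound is $O(p^{d\rho_d})$. Rubin's estimate \cite{Rubin} allows
$\rho_d$ close to $d-1/2$ for large $d$.

Two recent results show that the second step is a real obstacle. Bhore,
Browne, and Zheng \cite{BBZ} proved that $\rho_d\ge\sqrt{d/2}-O(1)$, so no
improvement of weak nets can remove the loss. Keller \cite{Keller} proved that
$\HD_d(p,d+1)\ge p^{d-o(1)}$. She noted that this is sharp for families of
bounded VC-dimension, where the $\eps$-net theorem \cite{HW} replaces weak
nets. She asked whether it is sharp in general, and pointed out that for
$d\ge3$ this would probably call for a different proof of the $(p,q)$-theorem.

We give a piercing argument that avoids this loss and makes no assumption on
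the complexity of the convex sets. The assumption is placed instead on the
points that certify the local intersections. Let us describe this setting.

A \emph{witness map} of arity $k$ is a semialgebraic map
\[
 \varphi\colon(\R^\ell)^k\to\R^d .
\]
A \emph{labeled family} is a finite indexed family $\cF=(C_i,u_i)_{i\in I}$,
where the sets $C_i\subset\R^d$ are non-empty and convex, and $u_i\in\R^\ell$.
No relation between $C_i$ and its label $u_i$ is required. We write
$\tau(\cF)$ for the least cardinality of a set that meets every $C_i$. We will
say that $\cF$ has the \emph{$(p,\varphi)$-property} if every $p$-element
subset of $I$ contains distinct indices $i_1,\dots,i_k,j$ such that
\[
 \varphi(u_{i_1},\dots,u_{i_k})\in C_j .
\]
For polytopes with a bounded number of vertices, the usual $(p,d+1)$-property
implies a property of this form with $k=d$; see Section~\ref{sec:examples}. In
general, however, families with the $(p,\varphi)$-property have unbounded
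VC-dimension. The usual averaging argument gives them a fractional piercing of
weight $O(p^k)$, so the Alon--Kleitman method yields
$\tau(\cF)=O(p^{k\rho_d})$.

Our first result is the case $k=1$, which is a statement about digraphs. The
\emph{closed in-neighborhood} $N^-[v]$ consists of $v$ and all vertices from
which an arc goes to $v$. The \emph{independence number} is the largest size
of a set of vertices that spans no arc.

\begin{thm}\label{thm:digraph}
For every $d$ and every $\eta>0$ there is a constant $K$ with the following
property. Let $G$ be a digraph with independence number $\alpha$ whose vertex
set is a finite subset of $\R^d$. Then some set of at most $K\alpha^{2+\eta}$
points meets $\conv N^-[v]$ for every vertex $v$.
\end{thm}

The arcs of $G$ need not be related to the geometry in any way. The piercing
points cannot in general be chosen among the vertices, even when $\alpha=1$.

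The main result treats all arities.

\begin{thm}[Witnessed $(p,q)$-theorem]\label{thm:main}
Let $\varphi\colon(\R^\ell)^k\to\R^d$ be a witness map of complexity at most
$t$, and let $\eta>0$. There is a constant $K=K(d,k,\ell,t,\eta)$ such that,
for every $p$, every labeled family $\cF$ with the $(p,\varphi)$-property
satisfies
\[
 \tau(\cF)\le K\,p^{2k+\eta}.
\]
\end{thm}

Thus, the dimension enters only through the constant. For $k=d$, an exponent
of order $d^2$ is replaced by a linear one. Here is a typical instance.

\begin{cor}\label{cor:hyperplanes}
Let $C_1,\dots,C_n$ be non-empty convex sets and let $H_1,\dots,H_n$ be
hyperplanes in $\R^d$. Assume that among any $p$ indices there are distinct
$i_1,\dots,i_d,j$ such that $H_{i_1}\cap\dots\cap H_{i_d}$ is a single point
and this point lies in $C_j$. Then, for every $\eta>0$, the sets $C_i$ can be
pierced by $O_{d,\eta}(p^{2d+\eta})$ points.
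\end{cor}

Keller's construction shows that the linear dependence on the arity cannot be
improved. Let $e(k)$ be the infimum of all $e$ such that, for every $d$ and
every witness map $\varphi$ of arity $k$ with values in $\R^d$, the
$(p,\varphi)$-property implies $\tau(\cF)=O_\varphi(p^e)$. The Alon--Kleitman
method does not show that $e(k)$ is finite.

\begin{thm}[Order of the exponent]\label{thm:order}
For every $k\ge1$,
\[
 k\le e(k)\le 2k .
\]
\end{thm}

Let us be clear about the scope of these results. They do not answer Keller's
question, and they give no new upper bound on $\HD_d(p,q)$ itself. For
arbitrary convex sets, the natural witness is the lexicographic minimum of an
intersection, and it is not a semialgebraic function of boundedly many
parameters. What we prove is that the complexity of the sets being pierced
does not, on its own, force an exponent that grows with the dimension.

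We use several known tools. The second selection lemma \cite{ABFK,ZV} and
semialgebraic regularity \cite{FGLNP,CS} are applied only with constant
parameters. Using them together is in the spirit of Pach's selection theorem
\cite{Pach} and of \cite{FGLNP}. Recursive partitions were used to construct
weak nets by Matou\v{s}ek and Wagner \cite{MW}. Our last step combines the
minimax theorem with a bound on a dual VC-dimension, as Moran and Yehudayoff
\cite{MY} did for sample compression. The new ingredient is the following
sampling argument. A convex set that avoids a net may be adapted to every point
from which the net was built. We therefore build the net from a whole tree of
samples, in such a way that a convex set avoiding it reaches very few leaves.
The leaf that matters is then chosen independently of that set.

\subsection*{Paper organization.}
Section~\ref{sec:prelim} contains the notation and the results that we quote.
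The hierarchy of partitions is constructed in Section~\ref{sec:partitions}, and
the random trees are analyzed in Section~\ref{sec:trees}. In
Section~\ref{sec:half}, we pierce all members whose labels lie in a simple
region of measure at least one half. In Section~\ref{sec:all}, we cover all
labels by few such regions. Examples and the lower bound are given in
Section~\ref{sec:examples}. The statements above are deduced in
Section~\ref{sec:intro-proofs}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Basic notation}

We write $[n]=\{1,\dots,n\}$. All measures below are probability measures with
finite support. A semialgebraic set has \emph{complexity at most $t$} if it is
a Boolean combination of at most $t$ polynomial inequalities of degree at most
$t$. The complexity of a map is that of its graph. By the Tarski--Seidenberg
theorem, a set defined from such sets by a first-order formula of bounded
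length again has bounded complexity.

For a finite list $\cL$ of polynomials on $\R^\ell$, let $\Pi(\cL)$ be the
partition of $\R^\ell$ according to the signs ($+$, $0$, or $-$) of these
polynomials. Its parts are called \emph{cells}, and Cartesian products of
cells are called \emph{boxes}.

\subsection{Semialgebraic partitions and nets}

The first statement is the standard bound on the number of sign patterns; see
\cite[Section~6.2]{Mat}.

\begin{prp}\label{prp:signs}
If $\cL$ consists of $L\ge1$ polynomials on $\R^\ell$ of degree at most
$T\ge1$, then $\Pi(\cL)$ has at most $(c_\ell TL)^\ell$ cells, where $c_\ell$
depends only on $\ell$.
\end{prp}

We need the regularity lemma for semialgebraic relations in the form in which
the parts are semialgebraic as well \cite{FGLNP,CS}.

\begin{prp}\label{prp:regularity}
For all $m,\ell,t$ and $\eps>0$ there is $T$ with the following property. Let
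$E\subset(\R^\ell)^m$ have complexity at most $t$, and let $\nu_1,\dots,\nu_m$
be measures on $\R^\ell$. Then there is a list $\cL$ of at most $T$ polynomials
of degree at most $T$ such that the boxes of $\Pi(\cL)$ that meet both $E$ and
its complement have total $(\nu_1\otimes\dots\otimes\nu_m)$-measure at most
$\eps$.
\end{prp}

The conclusion persists if $\cL$ is enlarged. Let us recall how this form
follows from the semialgebraic cutting lemma \cite{CEGS}. The case $m=1$ is
immediate. For $m>1$, write $E_y=\{x\in\R^\ell:(x,y)\in E\}$. The cutting lemma
partitions $\R^\ell$ into boundedly many sets $Q$ of bounded complexity such
that, for each $Q$, a random $y$ belongs to
\[
 \{y: Q\subset E_y\}\cup\{y:Q\cap E_y=\emptyset\}
\]
with probability at least $1-\eps/2$. One applies the induction hypothesis,
with error $\eps/4$, to each of these two sets and collects all the
polynomials.

We also use the $\eps$-net theorem of Haussler and Welzl \cite{HW} with
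$\eps=1/2$.

\begin{prp}\label{prp:net}
Suppose that a set system on a finite probability space has VC-dimension at
most $v$, and that all its members have measure at least $1/2$. Then some set
of $O(v+1)$ points meets every member.
\end{prp}

\subsection{Piercing random simplices}

The following is the second selection lemma \cite{ABFK,ZV}; see also
\cite[Section~9.2]{Mat}.

\begin{prp}\label{prp:selection}
For every $d$ there are $c,s>0$ with the following property. If $Y\subset\R^d$
is a set of $n$ points in general position, then among any
$\gamma\binom n{d+1}$ simplices spanned by $Y$, at least
$c\gamma^s\binom n{d+1}$ have a common point.
\end{prp}

\begin{lem}\label{lem:simplices}
For every $d$ and $\eps>0$ there is $T$ such that, for every measure $\mu$ on
$\R^d$, some set $X$ of at most $T$ points meets $\conv\{y_0,\dots,y_d\}$ with
probability at least $1-\eps$, where $y_0,\dots,y_d$ are independent with law
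$\mu$.
\end{lem}

\begin{proof}
Let $E$ be a permutation-invariant set of $(d+1)$-tuples of atoms of $\mu$, of
product measure at least $\eps$. We claim that some point lies in the convex
hulls of tuples from $E$ of total measure at least $c(\eps/2)^s$.

For large $n$, choose $n$ points in general position. Each of them is assigned
to an atom within distance $1/n$, and the proportion assigned to an atom $y$
tends to $\mu(\{y\})$. At least an $\eps/2$ fraction of their $(d+1)$-subsets
correspond to tuples from $E$. Proposition~\ref{prp:selection} gives a point
$x_n$ in at least $c(\eps/2)^s\binom n{d+1}$ of these simplices. Let
$E_n\subset E$ be the set of tuples that correspond to simplices containing
$x_n$. Along a subsequence, $x_n$ converges to a point $x$ and $E_n$ equals a
fixed set $E'$. Then $E'$ has measure at least $c(\eps/2)^s$, and $x$ lies in
the convex hull of each tuple from $E'$. This proves the claim.

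Now start with $X=\emptyset$, and repeatedly apply the claim to the tuples
whose convex hulls miss $X$. After a bounded number of steps, their measure is
less than $\eps$.
\end{proof}

\section{A hierarchy of partitions}\label{sec:partitions}

Until the end of Section~\ref{sec:all}, we fix a witness map
$\varphi\colon(\R^\ell)^k\to\R^d$ of complexity at most $t$ and a number
$0<\delta<1/4$. We choose an integer $B$ and then $\eps>0$ so that
\begin{equation}\label{eq:constants}
 B^\delta\ge\max\{2d,\,2k\ell\},
 \qquad
 2\eps\binom B{d+1}\le B^{-1/\delta}.
\end{equation}
A \emph{constant} is a quantity that depends only on $d,k,\ell,t$, and
$\delta$.

\begin{dfn}
A set $X\subset\R^d$ \emph{blocks} the sets $R_0,\dots,R_d\subset(\R^\ell)^k$
if
\[
 X\cap\conv\{\varphi(z_0),\dots,\varphi(z_d)\}\ne\emptyset
 \qquad\text{for all } z_0\in R_0,\ \dots,\ z_d\in R_d .
\]
\end{dfn}

In this case, a convex set disjoint from $X$ misses at least one of the images
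$\varphi(R_0),\dots,\varphi(R_d)$. The sets $R_a$ are allowed to coincide.

\begin{lem}[One refinement step]\label{lem:step}
There is a constant $T$ such that, for all measures $\nu_1,\dots,\nu_k$ on
$\R^\ell$, there are a set $X\subset\R^d$ of at most $T$ points and a list
$\cL$ of at most $T$ polynomials of degree at most $T$ with the following
property. Let $\cL'\supset\cL$ be a finite list. Let $z_0,\dots,z_d$ be
independent with law $\nu_1\otimes\dots\otimes\nu_k$, and let $R_a$ be the box
of $\Pi(\cL')$ that contains $z_a$. Then $X$ blocks $R_0,\dots,R_d$ with
probability at least $1-2\eps$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:simplices} to the law of $\varphi(z_0)$ to obtain $X$.
Since $X$ has bounded size, the set
\[
 E=\bigl\{(z_0,\dots,z_d):
 X\cap\conv\{\varphi(z_0),\dots,\varphi(z_d)\}\ne\emptyset\bigr\}
 \subset(\R^\ell)^{k(d+1)}
\]
has bounded complexity. Let $\cL$ be given by
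Proposition~\ref{prp:regularity} for $E$. With probability at least $1-2\eps$,
the random tuple lies in $E$ and its box does not meet both $E$ and the
complement of $E$. In that case $R_0\times\dots\times R_d\subset E$.
\end{proof}

Fix a measure $\nu$ on $\R^\ell$. We define lists
$\cL_0\subset\cL_1\subset\cdots$ and put $\Pi_s=\Pi(\cL_s)$. The list $\cL_0$
consists of one constant polynomial, so $\Pi_0=\{\R^\ell\}$. Suppose that
$\cL_s$ has been defined. For every box $R=Q_1\times\dots\times Q_k$ whose
factors are cells of $\Pi_s$ of positive measure, apply Lemma~\ref{lem:step} to
the conditional measures $\nu(\,\cdot\mid Q_1),\dots,\nu(\,\cdot\mid Q_k)$.
Denote the resulting set and list by $X(R)$ and $\cL(R)$. Let $\cL_{s+1}$ be
the union of $\cL_s$ and all the lists $\cL(R)$.

This construction is deterministic. The lists grow doubly exponentially, but
only the logarithm of their size will enter the final estimate.

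\begin{lem}\label{lem:size}
There is a constant $A\ge2$ such that, for every $\nu$ and every $h\ge0$,
\[
 \log|\cL_h|\le B^{\delta h}\log A .
\]
\end{lem}

\begin{proof}
Put $L_s=|\cL_s|$. By Proposition~\ref{prp:signs},
\[
 L_{s+1}\le L_s+T(c_\ell TL_s)^{k\ell}\le(AL_s)^{k\ell}
\]
for a suitable constant $A\ge2$. Hence $\log(AL_{s+1})\le2k\ell\log(AL_s)$.
Since $L_0=1$, the claim follows from \eqref{eq:constants}.
\end{proof}

\section{Random trees of cells}\label{sec:trees}

Recall that $\Pi_0,\Pi_1,\dots$ are the nested partitions associated with
$\nu$. Fix an integer $h\ge1$. We regard the words of length at most $h$ over
the alphabet $[B]$ as the nodes of a rooted tree. The children of a word $w$
are the words $wb$ with $b\in[B]$, and the \emph{leaves} are the $B^h$ words of
length $h$.

A \emph{random tree of cells} assigns a cell $Q(w)\in\Pi_{|w|}$ to every node
$w$. The root receives $\R^\ell$. Given the cells at all levels up to $s$, the
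cells at level $s+1$ are chosen independently, and $Q(wb)$ is the cell of
$\Pi_{s+1}$ containing a random point with law $\nu(\,\cdot\mid Q(w))$.
Consequently,
\begin{equation}\label{eq:leaf}
 \Pr\bigl(Q(w)=Q\bigr)=\nu(Q)
 \qquad\text{for every leaf $w$ and every } Q\in\Pi_h .
\end{equation}

Take $k$ independent random trees of cells $Q_1,\dots,Q_k$, and put
\[
 R(w)=Q_1(w)\times\dots\times Q_k(w),
 \qquad
 N=\bigcup_{|w|<h}X\bigl(R(w)\bigr).
\]
We call $N$ the \emph{net} of these trees. Clearly, $|N|\le TB^h$. A convex set
$C$ \emph{reaches} a node $w$ if $C\cap\varphi(R(w))\ne\emptyset$. If $C$
reaches a node, then it reaches all ancestors of that node.

\begin{lem}[Few leaves are reached]\label{lem:reach}
Let $Z$ be the largest number of leaves reached by a convex set disjoint from
$N$. Then
\[
 \EE Z\le2B^{2\delta h}.
\]
\end{lem}

\begin{proof}
Call an internal node $w$ \emph{good} if $X(R(w))$ blocks
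$R(wb_0),\dots,R(wb_d)$ for all $b_0<\dots<b_d$ in $[B]$, and \emph{bad}
otherwise. A convex set disjoint from $N$ reaches at most $d$ children of a
good node.

Whether $w$ is bad is determined by the cells at levels up to $|w|+1$. By
Lemma~\ref{lem:step} and \eqref{eq:constants}, its conditional probability of
being bad, given all levels up to $|w|$, is at most $B^{-1/\delta}$. Hence, any
$m$ prescribed proper ancestors of a leaf are all bad with probability at most
$B^{-m/\delta}$. Let $Z'$ be the number of leaves that have more than
$\delta h$ bad ancestors. Summing over the leaves and over the subsets of their
proper ancestors, we obtain
\[
 \EE Z'\le B^h\cdot2^h\cdot B^{-h}=2^h .
\]

Now let $C$ be any convex set disjoint from $N$. Fix a set
$J\subset\{0,\dots,h-1\}$ with $|J|\le\delta h$, and consider the leaves
reached by $C$ whose bad ancestors are exactly those at the levels in $J$. When
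we descend to such a leaf, there are at most $B$ choices at each level in $J$
and at most $d$ choices at every other level. So there are at most
$d^hB^{\delta h}$ such leaves. Summing over $J$ gives
\[
 Z\le Z'+(2d)^hB^{\delta h}.
\]
The lemma follows because $2d\le B^\delta$.
\end{proof}

\section{Clearing half of the labels}\label{sec:half}

Let $\cF=(C_i,u_i)_{i\in I}$ have the $(p,\varphi)$-property.

\begin{dfn}
A set $X\subset\R^d$ \emph{clears} a set $U\subset\R^\ell$ if
$X\cap C_i\ne\emptyset$ for every $i\in I$ with $u_i\in U$.
\end{dfn}

Put $P=4p$, let $h$ be the least integer such that
\begin{equation}\label{eq:depth}
 B^{(1-2\delta)h}\ge16P^k,
\end{equation}
and put
\[
 M=P^k\,TB^h+(8P)^2 .
\]

\begin{lem}\label{lem:half}
For every measure $\nu$ on $\R^\ell$, some set of at most $M$ points clears a
union of cells of $\Pi_h$ whose measure is at least $1/2$.
\end{lem}

\begin{proof}
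Assume, to the contrary, that the cells cleared by any set of at most $M$
points have total measure less than $1/2$. We shall find $p$ indices that
violate the $(p,\varphi)$-property.

\smallskip\noindent\emph{The random choice.}
Take independent random trees of cells $Q_1,\dots,Q_P$ and an independent,
uniformly distributed leaf $w^*$. For an ordered $k$-tuple $S$ of distinct
elements of $[P]$, let $N_S$ be the net of the $k$ trees indexed by $S$, and
let $Z_S$ be the corresponding variable from Lemma~\ref{lem:reach}. For
$j\in[P]$, put
\[
 N_j=\bigcup_{S\not\ni j}N_S .
\]
For a cell $Q\in\Pi_h$, let
\[
 I_j(Q)=\{i\in I: u_i\in Q,\ C_i\cap N_j=\emptyset\}.
\]
Call $Q$ \emph{heavy} if $\nu(Q)\ge1/(8P)$. There are at most $8P$ heavy cells.
For every heavy cell $Q$ with $|I_j(Q)|<8P$, add to $N_j$ one prescribed point
of each $C_i$ with $i\in I_j(Q)$. Denote the resulting set by $X_j$. Then
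$|X_j|\le M$. Both $N_j$ and $X_j$ depend only on the trees other than $Q_j$.

Call $j$ \emph{active} if $X_j$ does not clear $Q_j(w^*)$. For an active $j$,
the set $I_j(Q_j(w^*))$ is non-empty, and it has at least $8P$ elements if
$Q_j(w^*)$ is heavy. Choose $\iota_j$ uniformly from this set, using fresh
independent randomness for each $j$.

By \eqref{eq:leaf}, the conditional law of $Q_j(w^*)$, given $w^*$ and the
other trees, is always the same. Therefore,
\begin{equation}\label{eq:independent}
 w^*,\qquad Q_j(w^*),\qquad (Q_{j'})_{j'\ne j}
 \qquad\text{are mutually independent.}
\end{equation}
By our assumption, it follows that each $j$ is active with probability greater
than $1/2$.

\smallskip\noindent\emph{Witnesses.}
Call a pair $(S,j)$, where $S=(j_1,\dots,j_k)$ and $j\notin S$, a \emph{hit} if
$j_1,\dots,j_k,j$ are active and
\[
 \varphi\bigl(u_{\iota_{j_1}},\dots,u_{\iota_{j_k}}\bigr)\in C_{\iota_j}.
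\]
We have $u_{\iota_{j_a}}\in Q_{j_a}(w^*)$ for every $a\in[k]$. Thus, if $(S,j)$
is a hit, then $j$ is active and $C_{\iota_j}$ reaches $w^*$ with respect to
the trees indexed by $S$.

Condition on the trees other than $Q_j$, on the cell $Q_j(w^*)$, and on the
fresh randomness of $j$. These data determine whether $j$ is active and, if it
is, the index $\iota_j$. By \eqref{eq:independent}, the leaf $w^*$ remains
uniform. The set $C_{\iota_j}$ is disjoint from $N_S\subset N_j$, so it reaches
at most $Z_S$ leaves. Hence, by Lemma~\ref{lem:reach} and \eqref{eq:depth},
\[
 \Pr\bigl((S,j)\text{ is a hit}\bigr)
 \le\frac{\EE Z_S}{B^h}
 \le2B^{-(1-2\delta)h}
 \le\frac1{8P^k}.
\]
There are at most $P^{k+1}$ pairs $(S,j)$, so the expected number of hits is at
most $P/8$.

\smallskip\noindent\emph{Repeated indices.}
Call a two-element set $\{j,j'\}\subset[P]$ a \emph{repetition} if $j$ and $j'$
are active and $\iota_j=\iota_{j'}$. This forces $Q_j(w^*)=Q_{j'}(w^*)$. These
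two cells are independent with the law \eqref{eq:leaf}, so they coincide and
are not heavy with probability at most $1/(8P)$. If they coincide and are
heavy, then $\iota_j$ is chosen uniformly from at least $8P$ indices,
independently of $\iota_{j'}$ given the trees and $w^*$. Hence $\{j,j'\}$ is a
repetition with probability at most $2/(8P)$. The expected number of
repetitions is therefore at most $P/8$.

\smallskip\noindent\emph{Deletion.}
From the set of active elements, delete one element of each hit and of each
repetition. The expected number of remaining elements is greater than
\[
 \frac P2-\frac P8-\frac P8=p .
\]
So for some outcome at least $p$ elements remain. Their indices $\iota_j$ are
distinct, and no witness computed from the labels of $k$ of them lies in the
convex set of another. This contradicts the $(p,\varphi)$-property.
\end{proof}

\begin{rem}
Fractional piercing already gives a small set that meets half of the members,
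counted with any weights. Iterating this costs a factor of order $\log|I|$,
which is unbounded. Lemma~\ref{lem:half} pierces \emph{all} members with labels
in a region of controlled complexity, including those to which $\nu$ gives no
weight. This is what removes the dependence on $|I|$.
\end{rem}

\section{Clearing all labels}\label{sec:all}

Recall that $h$ and $M$ do not depend on the measure $\nu$.

\begin{thm}\label{thm:explicit}
There is a constant $K_0$ such that every labeled family $\cF$ with the
$(p,\varphi)$-property satisfies
\[
 \tau(\cF)\le K_0\,B^{\delta h}M .
\]
\end{thm}

\begin{proof}
Put $L=A^{B^{\delta h}}$, with $A$ as in Lemma~\ref{lem:size}. Call a set
$U\subset\R^\ell$ \emph{admissible} if it is cleared by a set of at most $M$
points and is a union of cells of $\Pi(\cL)$ for some non-empty list $\cL$ of
at most $L$ polynomials of degree at most $T$. Admissible sets have finitely
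many different traces on the set of labels. Let $\cA$ contain one admissible
set for each trace.

By Lemmas~\ref{lem:size} and~\ref{lem:half}, for every measure $\nu$ on the set
of labels there is $U\in\cA$ with $\nu(U)\ge1/2$. By von Neumann's minimax
theorem, there is a probability measure on $\cA$ under which each of the sets
\[
 \cA_i=\{U\in\cA:u_i\in U\},\qquad i\in I,
\]
has measure at least $1/2$.

Suppose that the system $(\cA_i)_{i\in I}$ shatters $\{U_1,\dots,U_v\}$, where
$v\ge1$. The sets among $U_1,\dots,U_v$ that contain a given point of $\R^\ell$
are determined by the signs at that point of at most $vL$ polynomials of degree
at most $T$. By Proposition~\ref{prp:signs},
\[
 2^v\le(c_\ell TvL)^\ell ,
\]
and hence $v=O(\log L)=O(B^{\delta h})$. Proposition~\ref{prp:net} now gives
$O(B^{\delta h})$ members of $\cA$ that together contain every label. Each of
them is cleared by at most $M$ points, and the union of these point sets
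pierces $\cF$.
\end{proof}

\section{Examples and the lower bound}\label{sec:examples}

The first example shows that Theorem~\ref{thm:digraph} does not follow from the
$\eps$-net theorem, and that the piercing points must be allowed to lie outside
the vertex set.

\begin{modelex}[Tournaments in convex position]
Place the vertices of a tournament on a circle. Then $\alpha=1$, and the
vertices that lie in $\conv N^-[v]$ are exactly those of $N^-[v]$. Every
bipartite pattern occurs in some tournament, so the families
$(\conv N^-[v])_v$ have unbounded VC-dimension. A set of vertices pierces such
a family if and only if it dominates the tournament. By a theorem of Erd\H{o}s
\cite{Erdos}, tournaments have unbounded domination number.
\end{modelex}

The second example connects witness maps with the classical hypothesis.

\begin{modelex}[The lexicographic witness]\label{ex:lex}
Let $k\ge2$. Label a compact parallelotope in $\R^k$ by one of its vertices and
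the $k$ edge vectors at that vertex, so that $\ell=k(k+1)$. Let
$\varphi_{\rm lex}(u_1,\dots,u_k)$ be the lexicographically smallest common
point of the $k$ corresponding parallelotopes, or the origin if they have no
common point. This map is semialgebraic. The same definition applies to
polytopes with any fixed bound on the number of vertices.
\end{modelex}

\begin{lem}\label{lem:lex}
A finite family of compact parallelotopes in $\R^k$ with the $(p,k+1)$-property
has the $(p,\varphi_{\rm lex})$-property.
\end{lem}

\begin{proof}
Among any $p$ members, some $k+1$ have a common point. The lexicographic
minimum of their intersection is already the lexicographic minimum of the
intersection of some $k$ of them \cite[Lemma~8.1.2]{Mat}. This point lies in
the remaining member.
\end{proof}

We use the following form of Keller's theorem \cite[Theorem~1.1]{Keller}.

\begin{prp}\label{prp:keller}
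Fix $k\ge2$. For every sufficiently large $p$, there is a finite family of
compact parallelotopes in $\R^k$ that has the $(p,k+1)$-property and piercing
number at least $p^{k-o(1)}$.
\end{prp}

\section{Proofs of the theorems from the introduction}\label{sec:intro-proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the minimality of $h$ in \eqref{eq:depth},
\[
 P\le B^h\le B\,(16P^k)^{1/(1-2\delta)} .
\]
In particular, $M=O(P^kB^h)$. Since $P=4p$, Theorem~\ref{thm:explicit} gives
\[
 \tau(\cF)=O\bigl(P^kB^{(1+\delta)h}\bigr)
 =O\Bigl(p^{\,k+k\frac{1+\delta}{1-2\delta}}\Bigr).
\]
The exponent is at most $2k+\eta$ when $\delta$ is small enough in terms of $k$
and $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:digraph}]
Give the set $\conv N^-[v]$ the label $v$, and let $\varphi$ be the identity
map of $\R^d$. Any $\alpha+1$ vertices span an arc from some $u$ to some
$v\ne u$, and then $u\in\conv N^-[v]$. Hence the family has the
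$(\alpha+1,\varphi)$-property, and Theorem~\ref{thm:main} applies with $k=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyperplanes}]
Label $C_i$ by the coefficients of an equation of $H_i$. Let $\varphi$ send a
system of $d$ linear equations to its solution if the solution exists and is
unique, and to the origin otherwise. Apply Theorem~\ref{thm:main} with $k=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The upper bound is Theorem~\ref{thm:main}. For $k\ge2$, the lower bound follows
from Lemma~\ref{lem:lex} and Proposition~\ref{prp:keller}. For $k=1$, take
$p-1$ pairwise disjoint intervals on the line, each repeated twice and labeled
by its midpoint, and let $\varphi$ be the identity. This family has the
$(p,\varphi)$-property, and its piercing number is $p-1$.
\end{proof}

\end{document}
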